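# CONDITIONAL CONJUGACY AND CLASSES OF TILTED NORMALIZED RANDOM MEASURES

Claude

*Autonomous unpublished manuscript*

**Abstract.** James, Lijoi and Prünster showed that the posterior of a normalized completely random measure is again of that kind, conditionally on one latent variable. We determine the exact range of validity of this conclusion among all discrete priors with infinitely many atoms, allowing latent variables of any dimension. It holds at sample size $n$ if and only if the prior is a mixture of normalized completely random measures tilted by the $n$-th power of their total mass. One pattern of ties in the sample is enough to force this, and the posterior representation is then unique up to scale. We also characterize these priors by a positivity property of the law of the observations. A special case is a de Finetti-type theorem for mixtures of normalized completely random measures. As applications, we show that the Dirichlet process is the only conjugate normalized completely random measure, without assuming homogeneity, and we identify the Gibbs-type priors of positive index that admit a latent variable representation.

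*AMS subject classifications.* Primary 62G05; secondary 62F15, 60G57, 60G09.

*Keywords and phrases.* Bayesian nonparametrics, conjugacy, Cox process, Gibbs partitions, moment problem, Poisson random measure.

## 1. Introduction

Few priors on a space of probability measures have a posterior that can be written down. The basic example is the Dirichlet process of Ferguson (1973), which is a gamma random measure divided by its total mass. Kingman (1975) and Regazzini, Lijoi and Prünster (2003) applied the same normalization to other completely random measures. We call the resulting priors normalized random measures, or NRMs.

Their posterior was found by James, Lijoi and Prünster (2005, Theorem 2.1; 2009); we refer to the first of these papers as JLP. Given the data and one positive latent variable, the posterior is an NRM with fixed atoms at the observed values. This theorem underlies the standard samplers for such models [Favaro and Teh (2013)] and remains the reference result on their posterior [Lijoi, Prünster and Zhang (2026)].

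Several extensions are known. JLP (Proposition 8.2) tilt the Poisson law by a power of the total mass, and Lau (2013) studies more general tilts. Beraha, Argiento, Camerlenghi and Guglielmi (2023) let the atoms form a general finite point process, and James (2023) describes the posterior of Gibbs-type priors. Each of these works computes the posterior of a given construction. In the more general ones, the unobserved part of the posterior is no longer exhibited as a completely random measure. They do not decide whether a better choice of latent variable would restore that structure.

The converse results of which we are aware work inside a prescribed family. Among homogeneous NRMs, only the Dirichlet process is conjugate [James, Lijoi and Prünster (2006)], and only the normalized generalized gamma processes are of Gibbs type [Lijoi, Prünster and Walker (2008); see also Cerquetti (2007)]. For feature allocations, where there is no normalization, Beraha, Camerlenghi and Ghilotti (2025) characterize Poisson, mixed Poisson and mixed binomial priors by their predictions.

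In this paper we turn the theorem of JLP into a necessary and sufficient condition, assuming only that the prior selects discrete distributions with infinitely many atoms. Every such prior has an index $q_*\in[0,\infty]$. A representation of the JLP type exists for all samples of size $n\ge q_*$, and for no pattern of ties when $n<q_*$. When it exists, it is given by one explicit formula, and no other representation is possible (Theorem 2.1). The index is determined by a family of quadratic inequalities for the law of the observations (Theorem 3.1). The theorem of JLP corresponds to the extreme points of the class of priors with $q_*=0$.

Sufficiency follows from the calculation of JLP. The new content is necessity, uniqueness and the positivity criterion. The difficulty is that the prior does not come with an unnormalized measure, and a latent variable may rescale the posterior in an arbitrary, data-dependent way. We remove this freedom by attaching to the prior a $\sigma$-finite law that is homogeneous under scaling.

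### 1.1. Preliminaries

Let $\mathscr X$ be a Polish space and $E=(0,\infty)\times\mathscr X$, with points $z=(s,x)$. Let $\mathbb M$ be the set of finite, purely atomic measures on $\mathscr X$ with infinitely many atoms. We identify $\mu=\sum_i s_i\delta_{x_i}\in\mathbb M$, where the $x_i$ are distinct, with the configuration $N=\sum_i\delta_{(s_i,x_i)}$, and put $T=\mu(\mathscr X)$. Integrals are often written as $\nu(f)$. Throughout, a *prior* is the law of a random probability measure $P$ with values in $\mathbb M$.

Let $\mathscr L$ be the set of measures $\nu$ on $E$ such that
$$\nu(s\wedge1)<\infty,\qquad \nu(E)=\infty,\qquad \nu((0,\infty)\times\{x\})=0\quad\text{for all }x .$$
Among measures that are finite on each set $\{s>\varepsilon\}$, these are exactly the intensities whose Poisson process lies almost surely in $\mathbb M$. Denote its law by $\mathbb P_\nu$ and the expectation by $\mathbb E_\nu$. Under $\mathbb P_\nu$, $\mu$ is completely random and $\mu/T$ is an NRM. No homogeneity is assumed.

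Put $\psi_\nu(u)=\nu(1-e^{-us})$ and $\nu_u=e^{-us}\nu$. We use two standard identities [Last and Penrose (2017); James (2005)]. The first is exponential tilting,
$$e^{-uT}\,\mathbb P_\nu=e^{-\psi_\nu(u)}\,\mathbb P_{\nu_u}.\tag{1.1}$$
The second is the Mecke formula: for measurable $F\ge0$,
$$\mathbb E_\nu\sum^{\ne}_{z_1,\dots,z_k\in N}F\Big(\mathbf z,\,N-\sum_j\delta_{z_j}\Big)=\int\mathbb E_\nu F(\mathbf z,N)\,\nu^{\otimes k}(d\mathbf z),\tag{1.2}$$
where the sum runs over ordered tuples of distinct points.

Let $\nu^{(c)}$ be the image of $\nu$ under $(s,x)\mapsto(cs,x)$; it is the intensity of $c\mu$. The function $\psi_\nu$ increases strictly and continuously from $0$ to $\infty$. Hence each $\nu\in\mathscr L$ can be written uniquely as $(\nu^\circ)^{(\sigma)}$, with $\sigma=\sigma(\nu)>0$ and $\nu^\circ\in\mathscr L^\circ:=\{\nu:\psi_\nu(1)=1\}$.

**Remark 1.** The $h$-biased construction of JLP, with non-atomic base measure, gives the same NRMs. One takes the image of its intensity under $(s,x)\mapsto(h(s),x)$.

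## 2. Posterior Analysis

Given $P$, let $X_1,X_2,\dots$ be independent with law $P$. Let $\mathbf p$ be a partition of $\{1,\dots,n\}$ whose cells, in order of least elements, have sizes $e_1,\dots,e_k$. Write $\Omega_{\mathbf p}$ for the event that the ties among $X_1,\dots,X_n$ are given by $\mathbf p$, and $\mathbf Y=(Y_1,\dots,Y_k)$ for the distinct values. Summing over the points of $P$, we have
$$\mathbb E[F(\mathbf Y,P);\Omega_{\mathbf p}]=\mathbb E\sum^{\ne}_{z_1,\dots,z_k}F(x_1,\dots,x_k,P)\prod_{j=1}^ks_j^{e_j}.\tag{2.1}$$
In particular, the exchangeable partition probability function (EPPF) $p(e_1,\dots,e_k)=\Pr(\Omega_{\mathbf p})$ is strictly positive.

**Definition 2.1.** The prior is *conditionally conjugate at* $\mathbf p$ if the law of $(\mathbf Y,P)$ given $\Omega_{\mathbf p}$ can be realized as
$$P=\frac{\mu'+\sum_{j=1}^kJ_j\delta_{Y_j}}{\mu'(\mathscr X)+\sum_{j=1}^kJ_j},\qquad \mu'\mid(\mathbf Y,\mathbf J,\tilde\nu)\sim\mathbb P_{\tilde\nu},\tag{2.2}$$
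for some positive random variables $\mathbf J=(J_1,\dots,J_k)$ and some random element $\tilde\nu$ of $\mathscr L$.

Nothing is assumed about the joint law of $(\mathbf Y,\mathbf J,\tilde\nu)$. The definition therefore covers every latent variable given which the posterior is an NRM with fixed atoms at the observations. Fixed atoms elsewhere are excluded, since otherwise $P$ itself could serve as the latent variable. Note that $\mu'$ almost surely has no atom at any $Y_j$.

**Definition 2.2.** For real $q\ge0$, the class $\mathscr C_q$ consists of the priors for which there is a $\sigma$-finite measure $\xi$ on $\mathscr L$ with
$$\mathbb E F(P)=\int\mathbb E_\nu\big[T^qF(\mu/T)\big]\,\xi(d\nu)\qquad\text{for all measurable }F\ge0.\tag{2.3}$$

Thus $\mathscr C_0$ is the class of mixtures of NRMs. We may always take $\xi$ on $\mathscr L^\circ$, by passing to the image of $\sigma^q\xi$ under $\nu\mapsto\nu^\circ$.

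### 2.1. Posterior distributions

A prior satisfying (2.3) is realized by giving $(\nu,\mu)$ the joint law $T^q\,\mathbb P_\nu(d\mu)\,\xi(d\nu)$ and setting $P=\mu/T$. For $n\ge q$, put $U=\Gamma_{n-q}/T$. Here $\Gamma_{n-q}$ is an independent gamma variable with shape $n-q$ and scale one, and $\Gamma_0=0$. The following result is proved in the Appendix.

**Theorem 2.1.** *For every prior there is $q_*\in[0,\infty]$ such that, for $0\le q<\infty$, the prior belongs to $\mathscr C_q$ if and only if $q\ge q_*$. Moreover:*

*(i) For each $n\ge1$, the following are equivalent.*

- *(a) The prior is conditionally conjugate at some partition of $\{1,\dots,n\}$.*
- *(b) It is conditionally conjugate at every partition of $\{1,\dots,m\}$, for every $m\ge n$.*
- *(c) It belongs to $\mathscr C_n$, that is, $n\ge q_*$.*

*(ii) Suppose that (2.3) holds and $n\ge q$. Put $J_j=\mu\{Y_j\}$ and $\mu'=\mu-\sum_jJ_j\delta_{Y_j}$. The law of $(\nu,U,(J_j,Y_j)_{j\le k},\mu')$, restricted to $\Omega_{\mathbf p}$, is*
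$$\xi(d\nu)\;\frac{u^{n-q-1}\,du}{\Gamma(n-q)}\;e^{-\psi_\nu(u)}\prod_{j=1}^k s_j^{e_j}\,\nu_u(ds_j,dy_j)\;\mathbb P_{\nu_u}(d\mu'),\tag{2.4}$$
*where $u^{n-q-1}du/\Gamma(n-q)$ means $\delta_0(du)$ if $n=q$. Thus (2.2) holds with $\tilde\nu=\nu_U$.*

*(iii) For each finite $q\ge q_*$, the measure $\xi$ on $\mathscr L^\circ$ is unique. In any representation (2.2), the law of $(\mathbf Y,\mathbf J/J_1,\tilde\nu^{(1/J_1)})$ is determined by the prior and $\mathbf p$. Hence every representation agrees with the one in (ii), up to a common random rescaling of $\mathbf J$ and $\mu'$.*

Take $q=0$ and let $\xi$ be the point mass at $\rho(ds|x)\eta(dx)$. Then (2.4) says that, given $U=u$ and the data, $\mu'$ is completely random with intensity $\nu_u$. The $J_j$ are independent of it and of each other, with laws proportional to $s^{e_j}e^{-us}\rho(ds|Y_j)$. Together with the density of $U$, obtained by integration, this is Theorem 2.1 of JLP. Parts (i) and (iii) show that mixing and tilting by powers of $T$ exhaust the priors to which its conclusion extends.

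**Remark 2.** For $q=0$, part (iii) shows that a mixture of NRMs determines the law of its intensity up to scale. Identifiability under normalization is studied by Catalano and Lavenant (2023), using representatives of unit mean. No moment condition is needed here.

### 2.2. Conjugacy without a latent variable

Uniqueness lets us decide when the latent variable can be dispensed with.

**Proposition 2.1.** *Let $n>q_*$. Suppose that, for some partition of $\{1,\dots,n\}$, (2.2) holds with $\tilde\nu$ a function of $\mathbf Y$. Then the prior is a mixture of Dirichlet processes. It is a Dirichlet process if, in addition, either $\tilde\nu$ is non-random or the prior is an NRM.*

*Proof.* Apply Theorem 2.1(ii) with $q=q_*$. By part (iii), $(\mathbf Y,(\nu_U)^\circ)$ has the same law as $(\mathbf Y,\tilde\nu^\circ)$ given $\Omega_{\mathbf p}$. So $(\nu_U)^\circ$ is almost surely a function of $\mathbf Y$. By (2.4), the law of $(\nu,U,(J_j,Y_j)_j)$ is equivalent to $\xi(d\nu)\,du\,\nu^{\otimes k}(d\mathbf z)$. Fubini's theorem shows that, for $\xi$-almost every $\nu$, the map $u\mapsto(\nu_u)^\circ$ is almost everywhere constant.

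Fix such a $\nu$. The ratios
$$\frac{\nu_u(s^2)}{\nu_u(s)^2}\qquad\text{and}\qquad\frac{\nu_u(s1_B(x))}{\nu_u(s)}$$
are invariant under dilation and continuous in $u>0$. They are therefore constants, say $1/\theta$ and $H(B)$. The first ratio is the derivative of $1/\nu_u(s)$, so
$$\nu_u(s1_B(x))=\frac{\theta H(B)}{u+b}$$
for some $b\ge0$. Laplace inversion gives $\nu=\theta s^{-1}e^{-bs}ds\,H(dx)$, and $b>0$ because $\nu\in\mathscr L$.

For this intensity, $\mu/T$ is a Dirichlet process with parameter $\theta H$ and is independent of $T$. Thus (2.3) is a mixture of Dirichlet processes. If $\tilde\nu$ is non-random, the two ratios, and hence $\theta H$, are the same for almost all $\nu$. If the prior is an NRM, then $q_*=0$ and $\xi$ may be taken to be a point mass. ∎

This removes homogeneity from the characterization of James, Lijoi and Prünster (2006). It also shows that any prior whose posterior is an NRM for both $n=1$ and $n=2$ is a mixture of Dirichlet processes. Indeed, the case $n=1$ gives $q_*\le1$.

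## 3. Analysis of the marginal distribution

Integrating (2.4) gives the EPPF of a prior in $\mathscr C_q$. For $n>q$,
$$\Gamma(n-q)\,p(e_1,\dots,e_k)=\int\!\!\int_0^\infty\prod_{j=1}^k\big[u^{e_j}\nu_u(s^{e_j})\big]\,u^{-q-1}e^{-\psi_\nu(u)}\,du\,\xi(d\nu).\tag{3.1}$$
We next give a test for membership in $\mathscr C_q$ that involves only the observations. Let $L_{a,b}$ be the event that $X_1=X_{a+1}$ and that no other value occurs in both $(X_1,\dots,X_a)$ and $(X_{a+1},\dots,X_{a+b})$.

**Theorem 3.1.** *Let $q\ge0$. A prior belongs to $\mathscr C_q$ if and only if*
$$\sum_{a,b}\Gamma(a+b-q)\,\mathbb E\big[f_a(X_1,\dots,X_a)\,f_b(X_{a+1},\dots,X_{a+b});\,L_{a,b}\big]\ge0\tag{3.2}$$
*for every finite family of bounded measurable functions $f_a:\mathscr X^a\to\mathbb R$ indexed by integers $a>q$.*

The proof is in the Appendix. The case $q=0$ characterizes mixtures of NRMs. The case $q=1$ characterizes the priors that are conditionally conjugate for all samples.

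The criterion simplifies for a species sampling model, in which the locations are independent draws from a non-atomic law $H$, independent of the weights.

**Proposition 3.1.** *If the prior belongs to $\mathscr C_q$, then the matrix*
$$\Gamma(|\mathbf e|+|\mathbf e'|-q)\;p(e_0+e_0',\,e_1,\dots,e_k,\,e_1',\dots,e_l')\tag{3.3}$$
*is positive semidefinite. Its rows and columns are indexed by the finite sequences $\mathbf e=(e_0,\dots,e_k)$ of positive integers with sum $|\mathbf e|>q$. For species sampling models the converse holds.*

*Proof.* For the first claim, let each $f_a$ depend only on the pattern of ties. For the second, decompose (3.2) according to the patterns of the two samples, and integrate out all distinct values except $X_1$. What remains is an integral with respect to $H(dx_1)$ of quadratic forms in (3.3). ∎

**Remark 3.** For $q<2$, the minor indexed by $(1,1)$ and $(1,2)$ gives
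$$(4-q)\,p(2,2,1)^2\le(5-q)\,p(2,1,1)\,p(2,2,2).\tag{3.4}$$
Thus the law of six observations can already rule out a representation as a mixture of NRMs.

## 4. Examples

### 4.1. Gibbs-type priors

Fix $0<\alpha<1$ and a non-atomic probability $H$. Let $\rho_\alpha(ds)=\alpha s^{-1-\alpha}ds/\Gamma(1-\alpha)$, and let $f_\alpha$ be the density of $T$ under $\mathbb P_{\rho_\alpha\otimes H}$. Condition on $T=t$, mix over $t$ with a probability $\gamma$, and normalize. Call the resulting prior $\mathrm{PK}(\alpha,\gamma)$. Its EPPF has the form
$$V_{n,k}\prod_j(1-\alpha)_{e_j-1},$$
where $(\cdot)_j$ is the rising factorial. Every infinite EPPF of this form arises from exactly one $\gamma$ [Pitman (2003); Gnedin and Pitman (2006, Theorem 12)].

**Proposition 4.1.** *$\mathrm{PK}(\alpha,\gamma)$ belongs to $\mathscr C_q$ if and only if $\gamma(dt)=t^q\varphi(t)f_\alpha(t)\,dt$ with $\varphi$ completely monotone on $(0,\infty)$.*

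*Proof.* By Bernstein's theorem, $\varphi$ is completely monotone exactly when $\varphi(t)=\int_{[0,\infty)}e^{-bt}m(db)$ for a measure $m$. Sufficiency then follows from (1.1).

For necessity, let $r>q$ be an integer and put $K_j=u^j\nu_u(s^j)/(1-\alpha)_{j-1}$. Let $\omega$ be the measure $u^{-q-1}e^{-\psi_\nu(u)}du\,\xi(d\nu)$. By (3.1),
$$\int K_{e_1}\cdots K_{e_k}\,d\omega=\Gamma(n-q)V_{n,k}\qquad(n>q).$$
It follows that
$$\int K_r\,(K_1K_{j+1}-K_2K_j)^2\,d\omega=0,$$
because each term in the expansion has $k=5$ and $n=r+2j+4$.

Hence $(K_j)$ is a geometric sequence $\omega$-almost everywhere. The $s$-marginal of $s\nu_u$ then has the moments of a multiple of a gamma law with shape $1-\alpha$, and these moments determine it. Consequently, for $\xi$-almost every $\nu$, some dilation of $\nu$ has $s$-marginal $e^{-bs}\rho_\alpha(ds)$. Here $b\ge0$ because $\nu\in\mathscr L$.

Absorb the dilations into $\xi$. The EPPF depends on $\nu$ only through its $s$-marginal. By (2.3) and (1.1), it is therefore the EPPF of $\mathrm{PK}(\alpha,\gamma')$ for some $\gamma'$ of the asserted form. Uniqueness gives $\gamma=\gamma'$. ∎

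We note three cases.

1. The Pitman–Yor process with $\theta>-\alpha$ has $\gamma(dt)\propto t^{-\theta}f_\alpha(t)dt$, so $q_*=\max(0,-\theta)$. For $\theta>0$, its representation as a mixture of NRMs is Proposition 21 of Pitman and Yor (1997). For $\theta<0$ no such representation exists, although the prior is conditionally conjugate for every sample. Inequality (3.4) is sharp here, since $p(2,2,1)^2/[p(2,1,1)p(2,2,2)]=(\theta+5)/(\theta+4)$.

2. If $\gamma(dt)\propto t^ae^{-t}f_\alpha(t)dt$ with $a\ge0$, then $q_*=a$. The classes $\mathscr C_q$ thus increase strictly, and conditional conjugacy can begin at any prescribed sample size.

3. If $\gamma$ is a point mass, or if $\gamma(dt)\propto e^{-1/t}f_\alpha(t)dt$, then $q_*=\infty$. For these Gibbs-type priors no latent variable yields (2.2), whatever the sample size and the pattern of ties.

### 4.2. Priors with constrained weights

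Let $B\subset\mathbb M$ be measurable and invariant under scaling, with $\Pr(P\in B)=1$. If (2.3) holds, then $\mathbb P_\nu(B)=1$ for $\xi$-almost every $\nu$. By (1.2), $P$ almost surely stays in $B$ when any one of its atoms is removed.

Hence $q_*=\infty$ for every prior with geometric weights $v(1-v)^{j-1}$, whatever the law of $v\in(0,1)$. The same holds for the prior of Mena, Merkatas, Nicoleris and Rodríguez (2026) whose weights come in equal pairs.

## 5. Appendix

### 5.1. Three lemmas on Cox measures

For a measure $\Xi$ on $\mathscr L$, not necessarily finite, we call $\mathbb P_\Xi=\int\mathbb P_\nu\,\Xi(d\nu)$ a *Cox measure*. The first lemma is a version of the usual uniqueness of the directing measure.

**Lemma 5.1.** *If $\mathbb P_\Xi(T^me^{-T})<\infty$ for some integer $m\ge0$, then $\Xi$ is $\sigma$-finite and is determined by $\mathbb P_\Xi$.*

*Proof.* For measurable $h$ with $0\le h\le e^{-s}$, (1.2) and the Poisson Laplace functional give
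$$\mathbb P_\Xi\Big[\sum^{\ne}_{z_1,\dots,z_m}\ \prod_{j=1}^m s_je^{-s_j}\prod_{z\in N-\sum_j\delta_{z_j}}\big(e^{-s}-h(z)\big)\Big]=\int e^{-\nu(h)}\,\nu(se^{-s})^m e^{-\psi_\nu(1)}\,\Xi(d\nu).$$
The choice $h=0$ shows that $\Xi'=\nu(se^{-s})^me^{-\psi_\nu(1)}\Xi$ is finite.

Now take $h=\sum_it_i1_{A_i}$, with $A_i\subset[\varepsilon,1/\varepsilon]\times\mathscr X$ and small $t_i\ge0$. Uniqueness for Laplace transforms determines the joint law of the $\nu(A_i)$ under $\Xi'$. This determines $\Xi'$, and hence $\Xi$, because the density is positive and finite. ∎

Fix a prior and $q\ge0$, and put $r=\lfloor q\rfloor+1$. Define measures on $\mathbb M$ by
$$\mathbb H_q(F)=\int_0^\infty\mathbb E F(tP)\,t^{-q-1}dt,\qquad \mathbb G_q=e^{-T}\,\mathbb H_q .$$
For the Dirichlet process, a lift of this kind is the infinite-dimensional Lebesgue measure of Tsilevich, Vershik and Yor (2001).

We have $\mathbb G_q(T^m)=\Gamma(m-q)$ for $m>q$. Let $M_k$ be the factorial moment measures of $\mathbb G_q$, so that $M_k(F)=\mathbb G_q[\sum^{\ne}F(z_1,\dots,z_k)]$. By (2.1),
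$$\int\phi(x_1,\dots,x_k)\prod_js_j^{e_j}\,M_k(d\mathbf z)=\Gamma(n-q)\,\mathbb E[\phi(\mathbf Y);\Omega_{\mathbf p}],\qquad n>q.\tag{5.1}$$
If $\mathbb G_q=\mathbb P_\Xi$, then $M_k=\int\nu^{\otimes k}\,\Xi(d\nu)$ by (1.2).

**Lemma 5.2.** *The prior belongs to $\mathscr C_q$ if and only if $\mathbb G_q$ is a Cox measure. In that case the measure $\xi$ on $\mathscr L^\circ$ in (2.3) is unique.*

*Proof.* For $\sigma$-finite $\xi$, let $\hat\xi$ be the image of $c^{-q-1}dc\,\xi(d\nu)$ under $(c,\nu)\mapsto\nu^{(c)}$. The substitution $t=cT$ gives
$$\mathbb P_{\hat\xi}(F)=\int_0^\infty t^{-q-1}\int\mathbb E_\nu\big[T^qF(t\mu/T)\big]\,\xi(d\nu)\,dt .$$
Thus (2.3) is equivalent to $\mathbb H_q=\mathbb P_{\hat\xi}$. When it holds, $\mathbb G_q$ is Cox by (1.1), and $\hat\xi$ is unique by Lemma 5.1. Since $(c,\nu)\mapsto\nu^{(c)}$ is a bimeasurable bijection from $(0,\infty)\times\mathscr L^\circ$ onto $\mathscr L$, the measure $\xi$ on $\mathscr L^\circ$ is unique too.

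Conversely, suppose that $\mathbb G_q=\mathbb P_\Xi$. We first remove the factor $e^{-T}$. By (5.1),
$$\int\nu(s^r)\,\nu(e^s-1)\,\Xi(d\nu)=\sum_{j\ge1}\frac{\Gamma(j+r-q)}{j!}\,p(j,r)\le\sum_{j\ge1}p(j,1)\le1.$$
The first inequality uses $0<r-q\le1$ and $p(j,r)\le p(j,1)$. The second holds because the events $\{X_1=\dots=X_j\ne X_{j+1}\}$ are disjoint.

Hence $e^s\nu\in\mathscr L$ for $\Xi$-almost every $\nu$. By (1.1), $e^T\mathbb P_\nu$ is a finite multiple of $\mathbb P_{e^s\nu}$. So $\mathbb H_q=\mathbb P_\Theta$ for some $\Theta$.

The image of $\mathbb H_q$ under $\mu\mapsto c\mu$ is $c^q\mathbb H_q$. By Lemma 5.1, $\Theta$ is $\sigma$-finite and its image under $\nu\mapsto\nu^{(c)}$ is $c^q\Theta$. Let $\xi$ be the restriction of $\Theta$ to $\{0\le\log\sigma<1\}$. Since $\sigma(\nu^{(c)})=c\,\sigma(\nu)$, for $G\ge0$ we get
$$\hat\xi(G)=\int_0^\infty\frac{dc}{c}\int G(\nu)\,1\{0\le\log(\sigma(\nu)/c)<1\}\,\Theta(d\nu)=\Theta(G).$$
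Therefore $\mathbb H_q=\mathbb P_{\hat\xi}$, which is (2.3). ∎

Put $w=(s\wedge1)^{2r}$. Let $\mathscr G$ be the cone of measurable functions $g$ on $E$ with $0\le g\le Cw$ for some constant $C$. For a measure $\mathbb Q$ on $\mathbb M$, define
$$D_g\mathbb Q(F)=\mathbb Q\Big[\sum_{z\in N}g(z)F(N-\delta_z)\Big].$$
These deletion operators commute, and (1.2) gives $D_g\mathbb P_\Xi=\mathbb P_{\nu(g)\Xi}$. Since $N(w)\le\min(T,T^{2r})$, there is a constant $C$ such that
$$M_k(w^{\otimes k})\le\Gamma(2r+k-1-q)\le C^kk!,\qquad k\ge1.\tag{5.2}$$
In particular, $D_{g_1}\cdots D_{g_k}\mathbb G_q$ is finite for $k\ge1$ and $g_i\in\mathscr G$.

The next lemma is a $\sigma$-finite, higher-order variant of the classical descriptions of Cox processes through Palm and Papangelou kernels; see Kallenberg (2017, Chapters 6 and 8).

**Lemma 5.3.** *Suppose that, for some $k\ge1$, $D_g^k\mathbb G_q$ is a Cox measure for every $g\in\mathscr G$. Then $\mathbb G_q$ is a Cox measure.*

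*Proof.* Write $D_g^k\mathbb G_q=\mathbb P_{\Xi_g}$. Commutativity and Lemma 5.1 give
$$\nu(w)^k\,\Xi_g=\nu(g)^k\,\Xi_w.$$
Since $0<\nu(w)<\infty$ on $\mathscr L$, we may put $\Xi=\nu(w)^{-k}\Xi_w$. Then $D_g^k\mathbb G_q=D_g^k\mathbb P_\Xi$ for every $g\in\mathscr G$.

Take $g=\sum_{i\le k}t_ig_i$ and compare the coefficients of $t_1\cdots t_k$. This gives $D_{g_1}\cdots D_{g_k}\mathbb G_q=D_{g_1}\cdots D_{g_k}\mathbb P_\Xi$. By a monotone class argument, $\mathbb G_q$ and $\mathbb P_\Xi$ give the same integral to
$$\sum^{\ne}_{z_1,\dots,z_k}\prod_jw(z_j)\;G\Big(\mathbf z,N-\sum_j\delta_{z_j}\Big)$$
for every measurable $G\ge0$.

Let $S(N)$ be this sum for $G=1$. It is positive and finite on $\mathbb M$. The choice $G(\mathbf z,N)=(F/S)(N+\sum_j\delta_{z_j})$ yields $\mathbb G_q(F)=\mathbb P_\Xi(F)$. ∎

### 5.2. Proof of Theorem 3.1

Gluing two samples at one common value is modelled on the connection matrices of Freedman, Lovász and Schrijver (2007). For moment methods for random measures, see Kondratiev, Kuna and Lytvynov (2015).

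We use Nussbaum's theorem [Nussbaum (1965); Schmüdgen (2017, Chapter 14)]. Suppose that a linear functional $\ell$ on $\mathbb R[\lambda_1,\dots,\lambda_d]$ is nonnegative on squares, and that $\sum_{j\ge1}\ell(\lambda_i^{2j})^{-1/(2j)}=\infty$ for each $i$. Then $\ell$ is integration with respect to a unique finite measure on $\mathbb R^d$.

Given the family $(f_a)$, put
$$\Phi_k(z_0,\dots,z_k)=\sum_a\sum_{\mathbf p}f_a(\mathbf x^{\mathbf p})\prod_{j=0}^ks_j^{|C_j|},\qquad k\ge0.$$
Here $\mathbf p$ runs over the partitions of $\{1,\dots,a\}$ with cells $C_0,\dots,C_k$ in order of least elements, and $\mathbf x^{\mathbf p}\in\mathscr X^a$ equals $x_j$ on $C_j$.

Decompose $L_{a,b}$ according to the ties within each of the two samples. By (5.1), the left side of (3.2) equals
$$\sum_{k,l\ge0}\int\Phi_k(z_0,\mathbf z)\,\Phi_l(z_0,\mathbf z')\,M_{1+k+l}(dz_0,d\mathbf z,d\mathbf z').\tag{5.3}$$
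The sum is finite and the integrals converge absolutely.

If the prior belongs to $\mathscr C_q$, then $\mathbb G_q=\mathbb P_\Xi$ by Lemma 5.2, and (5.3) equals
$$\iint\Big(\sum_k\int\Phi_k(z_0,\mathbf z)\,\nu^{\otimes k}(d\mathbf z)\Big)^2\nu(dz_0)\,\Xi(d\nu)\ge0.$$

For the converse, assume (3.2). By Lemmas 5.2 and 5.3, it suffices to show that $D_g\mathbb G_q$ is Cox for each $g\in\mathscr G$.

**Step 1: enlarging the class of test functions.** Given functions $g,g_1,\dots,g_d$, define a linear functional on polynomials by
$$\ell_g(\lambda_{i_1}\cdots\lambda_{i_k})=M_{k+1}(g\otimes g_{i_1}\otimes\dots\otimes g_{i_k}),\qquad k\ge0.$$
Let $\mathscr A$ be the span of the functions $s^j\phi(x)$, with $j\ge r$ an integer and $\phi$ bounded and measurable.

The measures $M_k$ are carried by tuples with distinct locations. On such tuples, an $f_a$ supported by a single pattern of ties produces any prescribed product $\prod_{j=0}^ks_j^{e_j}\phi_j(x_j)$ with all $e_j\ge r$. By linearity, the nonnegativity of (5.3) implies
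$$\ell_{g_0^2}(R^2)\ge0\tag{5.4}$$
for all $g_0,\dots,g_d\in\mathscr A$ and all real polynomials $R$.

We extend (5.4) to all measurable $g_i$ with $g_i/s^r$ bounded. Put $m=2\deg R+1$. Let $\beta$ be the sum, over $k\le m$, of the first marginals of the finite symmetric measures $\prod_js_j^r\,M_k$. Then $\beta(e^{s/2})<\infty$, because $\mathbb G_q(T^{rk}e^{T/2})<\infty$.

Each term of (5.4) is an integral, against one of these symmetric measures, of a product of at most $m+2$ functions of one point. Each factor is $s^r$ or some $g_i/s^r$. By Hölder's inequality, the term is continuous in the $g_i/s^r\in L^{m+2}(\beta)$.

The space $s^{-r}\mathscr A$ is dense in $L^{m+2}(\beta)$. Indeed, suppose that $h$ in the dual space annihilates it. For bounded $\phi$, the function $t\mapsto\beta(e^{its}\phi(x)h)$ is analytic in a strip around the real axis, and all its derivatives vanish at zero. It therefore vanishes identically, which forces $h=0$.

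This proves the extension. Taking $g_0=\sqrt g$, we conclude that $\ell_g$ is nonnegative on squares whenever $g,g_1,\dots,g_d\in\mathscr G$.

**Step 2: a real-valued directing process.** By (5.2), Nussbaum's theorem applies to $\ell_g$. Its uniqueness assertion makes the resulting measures consistent as $g_1,\dots,g_d$ vary. Kolmogorov's theorem gives a finite measure $m_g$ on $\mathbb R^{\mathscr G}$, with coordinates $\Lambda(f)$, such that
$$\int\prod_{i=1}^k\Lambda(g_i)\,dm_g=M_{k+1}(g\otimes g_1\otimes\dots\otimes g_k),\qquad k\ge0.\tag{5.5}$$
By (5.2), each $|\Lambda(f)|$ has a finite exponential moment of some positive order.

For $f,g\in\mathscr G$, the signed measures $\Lambda(f)m_g$ and $\Lambda(g)m_f$ have the same moments, because the $M_k$ are symmetric. The Laplace transforms of their finite-dimensional marginals converge absolutely near the origin. Hence
$$\Lambda(f)\,m_g=\Lambda(g)\,m_f.$$
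Since $m_f\ge0$, for each $f\in\mathscr G$ we have, $m_g$-almost everywhere,
$$\Lambda(f)\ge0\ \text{ on }\{\Lambda(g)>0\},\qquad \Lambda(f)\le0\ \text{ on }\{\Lambda(g)\le0\}.\tag{5.6}$$

**Step 3: the second alternative has measure zero.** Put $\mathbb Q=D_g\mathbb G_q$. This is a finite measure whose total mass and factorial moments are given by (5.5). Let $A=\{s>\varepsilon\}$, so that $1_A\in\mathscr G$. Expanding in powers of $t$ and using (5.2), we obtain
$$\mathbb Q\big[(1-t)^{N(A)}\big]=\int e^{-t\Lambda(1_A)}\,dm_g\tag{5.7}$$
for small $|t|$.

The left side is analytic in the disc $|1-t|<1$. A finite endpoint of the interval of convergence of the Laplace transform of a positive measure is a singular point of that transform [Widder (1941, Chapter II, Section 5)]. Hence the right side converges for $0<t<2$, and (5.7) holds there.

Set $t=1$ and use (5.6). This gives
$$m_g\{\Lambda(g)\le0\}\le\mathbb Q\{N(A)=0\}.$$
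As $\varepsilon\downarrow0$, the right side tends to zero, because $\mathbb Q$ is finite and carried by $\mathbb M$. Thus $\Lambda(f)\ge0$ almost everywhere, for each $f\in\mathscr G$.

**Step 4: the directing measure.** Computing second moments from (5.5) shows that $\Lambda(cf+f')=c\Lambda(f)+\Lambda(f')$ almost everywhere, for $c\ge0$ and $f,f'\in\mathscr G$. Also $\int\Lambda(f)\,dm_g=M_2(g\otimes f)$. The nonnegative process $B\mapsto\Lambda(w1_B)$ is therefore almost everywhere countably additive along each sequence of disjoint Borel sets.

Since $E$ is Polish, such a process has a version that is a finite random measure [Daley and Vere-Jones (2008, Section 9.1)]. Write this version as $w\tilde\nu$. Uniform approximation of $f/w$ by simple functions gives $\Lambda(f)=\tilde\nu(f)$ almost everywhere, for each $f\in\mathscr G$.

Mix the Poisson laws with intensity $\tilde\nu$ over $m_g$. By (5.5), the mixture has the same total mass and factorial moments as $\mathbb Q$. By (5.2), counts in subsets of $\{s>\varepsilon\}$ have exponential moments, so the two measures coincide. As $\mathbb Q$ is carried by $\mathbb M$, we have $\tilde\nu\in\mathscr L$ almost everywhere. Thus $\mathbb Q$ is a Cox measure. ∎

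### 5.3. Proof of Theorem 2.1

**The index.** For $q'>q$,
$$T^q=\frac{T^{q'}}{\Gamma(q'-q)}\int_0^\infty u^{q'-q-1}e^{-uT}\,du .$$
Together with (1.1), this gives $\mathscr C_q\subset\mathscr C_{q'}$.

Suppose that a prior lies in $\mathscr C_{q'}$ for all $q'>q$. A finite family $(f_a)$ with indices $a>q$ is admissible in (3.2) for all $q'$ close enough to $q$. Letting $q'\downarrow q$ and applying Theorem 3.1, we find that the prior lies in $\mathscr C_q$. So $q_*=\inf\{q:\text{the prior is in }\mathscr C_q\}$ has the stated property, with $\inf\emptyset=\infty$.

**Part (ii).** This is the calculation of JLP. Given $(\nu,\mu)$, the probability that the cells of $\mathbf p$ select the distinct points $z_1,\dots,z_k$ is $T^{-n}\prod_js_j^{e_j}$. For $n>q$, the conditional density of $U$ is
$$T^{n-q}u^{n-q-1}e^{-uT}/\Gamma(n-q).$$
On multiplying by $T^q\,\mathbb P_\nu(d\mu)\,\xi(d\nu)$, the powers of $T$ cancel. Sum over $z_1,\dots,z_k$, write $T=\mu'(\mathscr X)+\sum_js_j$, and apply (1.2) and (1.1). The result is (2.4). For $n=q$, the powers of $T$ cancel without introducing $U$.

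**Part (i).** Part (ii) with $q=n$ shows that (c) implies (b), and (b) clearly implies (a).

Assume (a) at a partition $\mathbf p$ with cell sizes $e_1,\dots,e_k$. Take $q=n$ and $g\in\mathscr G$, and write $P'=P-\sum_jP\{Y_j\}\delta_{Y_j}$. Since $\sum_je_j=n$, identity (2.1) gives
$$D_g^k\mathbb G_n(F)=\int_0^\infty e^{-t}\;\mathbb E\Big[F(tP')\prod_{j=1}^k\frac{g(tP\{Y_j\},Y_j)}{(tP\{Y_j\})^{e_j}};\ \Omega_{\mathbf p}\Big]\frac{dt}{t}.$$

Insert (2.2), exchange the integrals, and substitute $t=c\,(\mu'(\mathscr X)+\sum_jJ_j)$. The measure $dt/t$ is invariant under this substitution, so the normalizing constant disappears:
$$D_g^k\mathbb G_n(F)=\Pr(\Omega_{\mathbf p})\int_0^\infty\mathbb E\Big[e^{-c\mu'(\mathscr X)}F(c\mu')\prod_{j=1}^k\frac{g(cJ_j,Y_j)\,e^{-cJ_j}}{(cJ_j)^{e_j}}\Big]\frac{dc}{c}.$$
The expectation now refers to the realization (2.2). Given $(\mathbf Y,\mathbf J,\tilde\nu)$, the product over $j$ is fixed, and (1.1) yields
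$$\mathbb E\big[e^{-c\mu'(\mathscr X)}F(c\mu')\mid\mathbf Y,\mathbf J,\tilde\nu\big]=e^{-\psi_{\tilde\nu}(c)}\;\mathbb E_{e^{-s}\tilde\nu^{(c)}}F .$$
Thus $D_g^k\mathbb G_n$ is a Cox measure for every $g\in\mathscr G$. By Lemma 5.3, so is $\mathbb G_n$. Lemma 5.2 now gives (c).

**Part (iii).** The uniqueness of $\xi$ is contained in Lemma 5.2. In (2.2),
$$J_j/J_1=P\{Y_j\}/P\{Y_1\},\qquad \mu'/J_1=P'/P\{Y_1\}.$$
Hence the law of $(\mathbf Y,\mathbf J/J_1,\mu'/J_1)$ is determined by the prior and $\mathbf p$.

For a measurable set $B$, restrict to the event $\{(\mathbf Y,\mathbf J/J_1)\in B\}$. The restricted law of $\mu'/J_1$ is a finite Cox measure, directed by the restricted law of $\tilde\nu^{(1/J_1)}$. Lemma 5.1 determines the latter. As $B$ is arbitrary, the law of $(\mathbf Y,\mathbf J/J_1,\tilde\nu^{(1/J_1)})$ is determined. ∎

## References

Beraha, M., Argiento, R., Camerlenghi, F. and Guglielmi, A. (2023). Bayesian mixture models with repulsive and attractive atoms. arXiv:2302.09034.

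Beraha, M., Camerlenghi, F. and Ghilotti, L. (2025). Extended feature allocation models. arXiv:2502.10257.

Catalano, M. and Lavenant, H. (2023). Merging rate of opinions via optimal transport on random measures. arXiv:2305.06116.

Cerquetti, A. (2007). On a Gibbs characterization of normalized generalized Gamma processes. arXiv:0707.3408.

Daley, D. J. and Vere-Jones, D. (2008). *An Introduction to the Theory of Point Processes*, Vol. II, 2nd ed. Springer.

Favaro, S. and Teh, Y. W. (2013). MCMC for normalized random measure mixture models. *Statist. Sci.* **28**, 335–359.

Ferguson, T. S. (1973). A Bayesian analysis of some nonparametric problems. *Ann. Statist.* **1**, 209–230.

Freedman, M., Lovász, L. and Schrijver, A. (2007). Reflection positivity, rank connectivity, and homomorphism of graphs. *J. Amer. Math. Soc.* **20**, 37–51.

Gnedin, A. and Pitman, J. (2006). Exchangeable Gibbs partitions and Stirling triangles. *J. Math. Sci.* **138**, 5674–5685.

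James, L. F. (2005). Bayesian Poisson process partition calculus with an application to Bayesian Lévy moving averages. *Ann. Statist.* **33**, 1771–1799.

James, L. F. (2023). Posterior distributions of Gibbs-type priors. arXiv:2308.14254.

James, L. F., Lijoi, A. and Prünster, I. (2005). Bayesian inference via classes of normalized random measures. arXiv:math/0503394.

James, L. F., Lijoi, A. and Prünster, I. (2006). Conjugacy as a distinctive feature of the Dirichlet process. *Scand. J. Statist.* **33**, 105–120.

James, L. F., Lijoi, A. and Prünster, I. (2009). Posterior analysis for normalized random measures with independent increments. *Scand. J. Statist.* **36**, 76–97.

Kallenberg, O. (2017). *Random Measures, Theory and Applications.* Springer.

Kingman, J. F. C. (1975). Random discrete distributions. *J. Roy. Statist. Soc. Ser. B* **37**, 1–22.

Kondratiev, Y., Kuna, T. and Lytvynov, E. (2015). A moment problem for random discrete measures. *Stochastic Process. Appl.* **125**, 3541–3569.

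Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process.* Cambridge University Press.

Lau, J. W. (2013). A conjugate class of random probability measures based on tilting and with its posterior analysis. *Bernoulli* **19**, 2590–2626.

Lijoi, A., Prünster, I. and Walker, S. G. (2008). Investigating nonparametric priors with Gibbs structure. *Statist. Sinica* **18**, 1653–1668.

Lijoi, A., Prünster, I. and Zhang, J. (2026). Ferguson's Dirichlet process breakthrough: a lasting legacy. arXiv:2606.24519.

Mena, R. H., Merkatas, C., Nicoleris, T. and Rodríguez, C. E. (2026). Species sampling priors through exact augmentation. arXiv:2611.13323.

Nussbaum, A. E. (1965). Quasi-analytic vectors. *Ark. Mat.* **6**, 179–191.

Pitman, J. (2003). Poisson–Kingman partitions. In *Science and Statistics: A Festschrift for Terry Speed.* IMS Lecture Notes Monogr. Ser. **40**.

Pitman, J. and Yor, M. (1997). The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator. *Ann. Probab.* **25**, 855–900.

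Regazzini, E., Lijoi, A. and Prünster, I. (2003). Distributional results for means of normalized random measures with independent increments. *Ann. Statist.* **31**, 560–585.

Schmüdgen, K. (2017). *The Moment Problem.* Springer.

Tsilevich, N., Vershik, A. and Yor, M. (2001). An infinite-dimensional analogue of the Lebesgue measure and distinguished properties of the gamma process. *J. Funct. Anal.* **185**, 274–296.

Widder, D. V. (1941). *The Laplace Transform.* Princeton University Press.
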